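\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\prox}{\mathbf{prox}}
\DeclareMathOperator{\dist}{\mathbf{dist}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{A Short Proof of Exponential Stability of Multi-Block Primal-Dual Gradient Flow Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ozaslan, Patrinos, and Jovanovi\'c proved that the primal-dual gradient flow of the proximal augmented Lagrangian is globally exponentially stable for multi-block convex problems that satisfy a rank condition and a range condition. We give a short proof of this theorem and remove its restrictions on the time constant and the penalty parameter. Our Lyapunov function is the proximal augmented Lagrangian plus a weighted squared distance to an equilibrium. Its derivative is given by an exact identity, after which only linear algebra is needed. The same identity yields their theorems on asymptotic stability and, for polyhedral nonsmooth terms, on local exponential stability. A counterexample shows that the latter theorem is false in its remaining case of group lasso penalties.
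\end{abstract}

\section{Introduction}

This paper concerns the convex program
\begin{equation}\label{eq.problem}
\underset{x,\,z}{\text{minimize}}~~f(x)+g(z)
\qquad\text{subject to}~~Ex+Fz=q,
\end{equation}
with variables $x\in\R^m$ and $z\in\R^n$, right-hand side $q\in\R^p$, and block-separable objective
\[
f(x)=\sum_{i=1}^k f_i(x_i),\qquad g(z)=\sum_{j=1}^{\ell} g_j(z_j).
\]
The $f_i$ are smooth, whereas the $g_j$ may be nondifferentiable and may take the value $+\infty$. Consensus optimization and regularized regression are typical instances.

Primal-dual (PD) gradient flows go back to Arrow, Hurwicz, and Uzawa~\cite{ahu}. The proximal augmented Lagrangian of~\cite{dkj} extends them to nonsmooth problems while keeping the vector field Lipschitz continuous. Global exponential stability was established in~\cite{dkj,quli,dj} under strong convexity and full row rank assumptions. The main theorem of Ozaslan, Patrinos, and Jovanovi\'c~\cite[Thm.~3]{opj} relaxes both assumptions and allows a continuum of equilibria. Its proof rests on an analysis of the Lagrange dual function and on a separate proof of convergence, and it requires the dual variables to evolve slowly.

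We show that none of these ingredients is needed. Along the flow, the proximal augmented Lagrangian decreases through the primal motion and increases through the dual motion. The increase is a multiple of the squared constraint residual, and the squared distance to an equilibrium dissipates that same quantity. A weighted sum of the two is therefore a strict Lyapunov function. We obtain the following results, numbered as in~\cite{opj}.
\begin{itemize}
\item Theorem~\ref{thm.gas} recovers global asymptotic stability without an invariance principle.
\item Theorem~\ref{thm.les} gives local exponential stability for polyhedral $g$ and every time constant. It does not cover the group lasso case of~\cite[Thm.~2]{opj}.
\item Theorem~\ref{thm.ges}, our main objective, is the global exponential stability theorem in full, now for every time constant and penalty parameter. Its proof consists of Lemma~\ref{lem.V} and Section~\ref{sec.ges}.
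\item Theorem~\ref{thm.counter} shows, with one example, that the range condition cannot be dropped from Theorem~\ref{thm.ges} and that the omitted group lasso case is false.
\end{itemize}

Section~\ref{sec.background} sets up the dynamics, Section~\ref{sec.results} states the theorems, and Section~\ref{sec.related} relates them to earlier work. Section~\ref{sec.proofs} contains the proofs, and Section~\ref{sec.conclusion} closes the paper.

\textit{Notation:} The norm $\norm{\cdot}$ is Euclidean, and $\dist$ is the associated (unsquared) distance to a set. A matrix $A$ has range $\cR(A)$, null space $\cN(A)$, largest singular value $\overline\sigma(A)$, and smallest nonzero singular value $\underline\sigma(A)$. We read $1/\underline\sigma(A)$ as zero if $A=0$.

\section{Background and motivation}\label{sec.background}

\subsection{Optimality conditions}
Let $\Psi^\star$ be the set of points $\psi^\star=(x^\star,z^\star,y^\star,\lambda^\star)$ that satisfy the Karush-Kuhn-Tucker (KKT) conditions
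\begin{equation}\label{eq.kkt}
\nabla f(x^\star)+E^T\lambda^\star=0,\qquad
y^\star+F^T\lambda^\star=0,\qquad
y^\star\in\partial g(z^\star),\qquad
Ex^\star+Fz^\star=q.
\end{equation}
This set is nonempty if~\eqref{eq.problem} has a solution and a feasible point with $z$ in the relative interior of the domain of $g$~\cite[Thms.~28.2 and~28.3]{roc}. At each of its points, $\cL^\star:=f(x^\star)+g(z^\star)$ is the optimal value of~\eqref{eq.problem}.

\subsection{Proximal augmented Lagrangian}
Introduce a copy $w$ of $z$, and collect the primal variables, dual variables, constraint residuals, and constraint matrices in
\[
u=(x,z),\qquad v=(y,\lambda),\qquad r=(z-w,\;Ex+Fz-q),\qquad
A=\begin{bmatrix}0&I\\E&F\end{bmatrix}.
\]
For a penalty parameter $\mu>0$, the proximal augmented Lagrangian~\cite{dkj,opj} at $\psi=(u,v)$ is
\begin{equation}\label{eq.pal}
\cL_\mu(\psi)=\min_w\Big\{f(x)+g(w)+\inner{v}{r}+\tfrac{1}{2\mu}\norm{r}^2\Big\}.
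\end{equation}
Outside of such a minimization, $w$ and $r$ always denote the minimizer and its residual. Thus,
\[
w=\prox_{\mu g}(z+\mu y),\qquad \hat y:=y+\tfrac1\mu(z-w)\in\partial g(w).
\]
We use the standard facts that $\prox_{\mu g}$ is nonexpansive and that the Moreau envelope $\min_w\{g(w)+\norm{w-s}^2/(2\mu)\}$ has gradient $(s-\prox_{\mu g}(s))/\mu$~\cite[Thm.~2.26 and Prop.~12.19]{rw}.

\subsection{Primal-dual gradient flow dynamics}
For a time constant $\alpha>0$, the dynamics studied in~\cite{opj} are
\begin{equation}\label{eq.dyn}
\dot u=-\nabla_u\cL_\mu=-(\nabla f(x),0)-A^T(v+r/\mu),\qquad
\dot v=\alpha\nabla_v\cL_\mu=\alpha r.
\end{equation}
The vector field is globally Lipschitz, so solutions are unique and exist for all time. Since $w=z$ is equivalent to $y\in\partial g(z)$, the set of equilibria is $\Psi^\star$. In particular, $\Psi^\star$ is closed.

Given $\psi^\star\in\Psi^\star$, a tilde denotes the deviation from it. We also write $\tilde w=w-z^\star$ and $\Delta=\nabla f(x)-\nabla f(x^\star)$. By~\eqref{eq.kkt},
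\begin{equation}\label{eq.error}
\dot u=-(\Delta,0)-A^T(\tilde v+r/\mu),\qquad
r=A\tilde u-(\tilde w,0)=(\tilde z-\tilde w,\;E\tilde x+F\tilde z).
\end{equation}

\section{Main results}\label{sec.results}

All statements hold for arbitrary $\alpha>0$ and $\mu>0$. They involve the constants
\[
a=\mu\min(\alpha,\tfrac12),\qquad
b=\max\big(\alpha\mu+\tfrac12L_f+\tfrac1\mu\overline\sigma^2(A),\;\tfrac32\mu\big),\qquad M=b/a.
\]

\begin{assumption}[Convexity and constraint qualification]\label{as.basic}
Each $f_i$ is convex, $\nabla f$ is $L_f$-Lipschitz, and each $g_j$ is proper, closed, and convex. Problem~\eqref{eq.problem} has a solution, as well as a feasible point with $z$ in the relative interior of the domain of $g$.
\end{assumption}

\begin{theorem}[Global asymptotic stability]\label{thm.gas}
Under Assumption~\ref{as.basic}, $\Psi^\star$ is globally asymptotically stable for~\eqref{eq.dyn}, and each trajectory has a limit in $\Psi^\star$.
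\end{theorem}
\begin{IEEEproof}Given in Section~\ref{sec.gas}.\end{IEEEproof}

A first way to obtain a rate is to restrict the objective and leave $E$ and $F$ arbitrary.

\begin{assumption}[Smooth blocks]\label{as.smooth}
Each $f_i$ has the form $h_i(B_ix_i)$, where $B_i$ is any matrix and $h_i$ is strongly convex with Lipschitz gradient.
\end{assumption}

\begin{assumption}[Nonsmooth blocks]\label{as.poly}
Each $g_j$ has a polyhedral epigraph.
\end{assumption}

\begin{theorem}[Local exponential stability]\label{thm.les}
Under Assumptions~\ref{as.basic}--\ref{as.poly}, there is $\rho_1>0$ such that every trajectory of~\eqref{eq.dyn} satisfies
\[
\dist^2(\psi(t),\Psi^\star)\le M\dist^2(\psi(s),\Psi^\star)\,\mathrm e^{-\rho_1(t-s)},
\qquad t\ge s\ge\bar t:=d_0^2/\rho_1,
\]
where $d_0=\dist(\psi(0),\Psi^\star)$.
\end{theorem}

\begin{corollary}[Semi-global exponential stability]\label{cor.semi}
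In the same setting, $\dist^2(\psi(t),\Psi^\star)\le M\mathrm e^{d_0^2}\,d_0^2\,\mathrm e^{-\rho_1t}$ for all $t\ge0$.
\end{corollary}
\begin{IEEEproof}Both statements are proved in Section~\ref{sec.les}.\end{IEEEproof}

The main theorem places its conditions on the constraint matrices instead. The next two assumptions are those of~\cite{opj}.

\begin{assumption}[Rank condition]\label{as.rank}
Let $\cI$ and $\cJ$ index the functions $f_i$ and $g_j$ that are not strongly convex. The submatrix $[E_\cI~F_\cJ]$ formed by the corresponding block columns has full column rank.
\end{assumption}

\begin{assumption}[Range condition]\label{as.range}
$\cR(F)\subseteq\cR(E)$.
\end{assumption}

\begin{theorem}[Global exponential stability]\label{thm.ges}
Under Assumptions~\ref{as.basic}, \ref{as.rank}, and~\ref{as.range}, every trajectory of~\eqref{eq.dyn} satisfies
\[
\norm{\psi(t)-\psi^\star}^2\le M\norm{\psi(0)-\psi^\star}^2\,\mathrm e^{-\rho_2t},\qquad t\ge0,
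\]
where $\psi^\star$ is the orthogonal projection of $\psi(0)$ onto $\Psi^\star$. The rate is $\rho_2=1/(b\kappa)$, with $\kappa$ given in~\eqref{eq.kappa}. Neither $M$ nor $\rho_2$ depends on $\psi(0)$.
\end{theorem}
\begin{IEEEproof}Given in Section~\ref{sec.ges}.\end{IEEEproof}

\begin{remark}
In~\cite[Thm.~3]{opj}, $\alpha$ must lie below a problem-dependent threshold, and $\mu m_g\le1$ is required, where $m_g$ is the modulus of the strongly convex nonsmooth blocks. Theorem~\ref{thm.ges} confirms the suggestion made there that the threshold is an artifact of the analysis. Our explicit constants differ from theirs. In both analyses, the prefactor is of order $1/\alpha$ and the rate is of order $\alpha$ as $\alpha\to0$.
\end{remark}

\begin{theorem}[Failure of exponential convergence]\label{thm.counter}
For the problem
\begin{equation}\label{eq.example}
\underset{x\in\R,\;z\in\R^2}{\text{minimize}}~~\tfrac12(x-1)^2+\norm{z}
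\qquad\text{subject to}~~(x,0)-z=0,
\end{equation}
dynamics~\eqref{eq.dyn} have a unique equilibrium $\psi^\star$. There are initial conditions arbitrarily close to it for which $\int_0^\infty\norm{\psi(t)-\psi^\star}\,\mathrm dt=\infty$.
\end{theorem}
\begin{IEEEproof}Given in Section~\ref{sec.counter}.\end{IEEEproof}

\begin{remark}
Problem~\eqref{eq.example} satisfies Assumptions~\ref{as.basic}, \ref{as.smooth}, and~\ref{as.rank}. Hence Assumption~\ref{as.range} cannot be dropped from Theorem~\ref{thm.ges}, which is the sense in which~\cite[Thm.~4]{opj} shows it to be necessary. Moreover, $\norm{z}$ is a group lasso penalty with one group and no $\ell_1$ term. Theorem~2 and Corollary~1 of~\cite{opj} admit such penalties, so they do not hold as stated. Group lasso problems that satisfy Assumptions~\ref{as.rank} and~\ref{as.range} remain covered by Theorem~\ref{thm.ges}.
\end{remark}

\section{Related works and discussion}\label{sec.related}

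\subsubsection{The original proof}
The closest work is~\cite{opj}. With $V_1=\frac12(\alpha\norm{\tilde u}^2+\norm{\tilde v}^2)$ and the dual function $d(v)=\min_u\cL_\mu(u,v)$, its Lyapunov function for global exponential stability can be written as
\[
V_1+(\cL_\mu-\cL^\star)+2(\cL^\star-d).
\]
We delete the last term and give $V_1$ the weight $2\mu$. Although $\cL_\mu-\cL^\star$ has no fixed sign, this weight makes the sum both positive and decreasing. The primal variables then no longer have to track a minimizer of $\cL_\mu(\cdot,v)$, which was the reason for taking $\alpha$ small. Our computation of $\dot V_1$ is the usual monotonicity computation, as in~\cite[Lem.~1]{opj}, kept as an equality. Table~\ref{tab.compare} compares the two proofs. No result of~\cite{opj} is used below.

\begin{table}[h]
\centering
\caption{Ingredients in the proofs of global exponential stability}\label{tab.compare}
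\begin{tabular}{|l|l|l|}
\hline
Ingredient & In~\cite{opj} & Here\\\hline
Prior proof of convergence & Lemma 1 and LaSalle's principle & not needed\\
Smoothness of the dual function & Lemma 2 & not needed\\
Strong convexity of $\cL_\mu$, uniqueness of $u^\star$ & Lemma 8(a),(b) & one quadratic form\\
Bounds on the Lyapunov function and its derivative & Lemmas 5, 6, and 8(c),(d) & Lemma~\ref{lem.V}\\
Bound on the dual error & Lemma 7, via minimizers of $\cL_\mu$ & read off from~\eqref{eq.error}\\
Parameters & small $\alpha$, $\mu m_g\le1$ & all $\alpha,\mu>0$\\\hline
\end{tabular}
\end{table}

\subsubsection{Primal-dual gradient methods}
Adding a primal-dual cross term to a squared distance is an established way to obtain strict decay~\cite{quli,dj,saoud}. A term that pairs the residual with the dual error also occurs in the discrete-time potential of~\cite{zczw}. Our function belongs to this family, since $\cL_\mu$ contains $\inner{\tilde v}{r}$. Using all of $\cL_\mu$ has the advantage that no indefinite term appears in the derivative, so no small parameter has to be tuned. Other approaches use integral quadratic constraints~\cite{dkj,ln} or common Lyapunov matrices~\cite{lzn}, and treat narrower problem classes than Theorem~\ref{thm.ges}. Confining the dual error to the range of the constraint matrix is also a known device~\cite{as,opj}.

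\subsubsection{Error bounds}
The local analysis in~\cite{opj} relies on separate primal and dual error bounds, following the study of ADMM in~\cite{hl}. We need only Hoffman's bound~\cite{hof}, which we apply piece by piece as Robinson did~\cite{rob}. Failures of KKT error bounds for nonpolyhedral cones are known~\cite{cst,hms}, and Theorem~\ref{thm.counter} is a dynamical instance of this phenomenon. Error bounds do hold for unconstrained least squares with a group lasso penalty; see~\cite{ll}.

\section{Proof of main results}\label{sec.proofs}

Fix $\psi^\star\in\Psi^\star$ and define
\begin{align*}
V&=\cL_\mu(\psi)-\cL^\star+\mu\big(\alpha\norm{\tilde u}^2+\norm{\tilde v}^2\big),\\
S&=\inner{\Delta}{\tilde x}+\inner{\hat y-y^\star}{\tilde w}.
\end{align*}
Since $\hat y\in\partial g(w)$ and $y^\star\in\partial g(z^\star)$, monotonicity shows that every block contributes a nonnegative term to $S$.

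\begin{lemma}\label{lem.V}
Under Assumption~\ref{as.basic}, $a\norm{\tilde\psi}^2\le V\le b\norm{\tilde\psi}^2$, and along~\eqref{eq.dyn},
\begin{equation}\label{eq.identity}
-\dot V=D:=\norm{\dot u}^2+\alpha\norm{r}^2+2\alpha\mu S.
\end{equation}
Moreover, with $c_0=3+3\overline\sigma^2(A)/(\alpha\mu^2)$,
\begin{equation}\label{eq.dual}
\norm{A^T\tilde v}^2\le c_0D+3\norm{\Delta}^2.
\end{equation}
\end{lemma}
\begin{IEEEproof}Given in Appendix~\ref{app.V}.\end{IEEEproof}

The proofs of Theorems~\ref{thm.gas}--\ref{thm.ges} start from this lemma and are independent of one another.

\subsection{Proof of Theorem~\ref{thm.gas}: Global asymptotic stability}\label{sec.gas}
By Lemma~\ref{lem.V}, for every $\psi^\star\in\Psi^\star$,
\begin{equation}\label{eq.stable}
\norm{\psi(t)-\psi^\star}^2\le M\norm{\psi(s)-\psi^\star}^2,\qquad t\ge s.
\end{equation}
Thus $\Psi^\star$ is stable and trajectories are bounded. Integrating~\eqref{eq.identity} shows that $\dot\psi=(\dot u,\alpha r)$ is square integrable. Hence there are times $t_i\to\infty$ along which $\dot\psi(t_i)\to0$ and $\psi(t_i)$ converges. By continuity of the vector field, the limit is an equilibrium. Applying~\eqref{eq.stable} to this equilibrium with $s=t_i$ shows that the whole trajectory converges to it.

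\subsection{Proof of Theorem~\ref{thm.les}: Local exponential stability}\label{sec.les}

\begin{lemma}\label{lem.poly}
Under Assumptions~\ref{as.basic}--\ref{as.poly}, there is $c>0$ such that $D\ge c\min(\dist^2(\psi,\Psi^\star),1)$ for all $\psi$ and all $\psi^\star\in\Psi^\star$.
\end{lemma}
\begin{IEEEproof}Given in Appendix~\ref{app.poly}.\end{IEEEproof}

Set $\rho_1=c/b$, and let $U(t)$ be the minimum of $V(\psi(t))$ over $\psi^\star\in\Psi^\star$. This function is continuous, and
\begin{equation}\label{eq.U}
a\dist^2(\psi(t),\Psi^\star)\le U(t)\le b\dist^2(\psi(t),\Psi^\star).
\end{equation}
Lemma~\ref{lem.poly} gives $D\ge\rho_1\min(U,b)$ for every $\psi^\star$. Integrating~\eqref{eq.identity} and then minimizing over $\psi^\star$ yields
\[
U(t)+\rho_1\int_s^t\min(U(\tau),b)\,\mathrm d\tau\le U(s),\qquad t\ge s.
\]
In particular, $U$ is nonincreasing. If $U(\bar t)>b$, this inequality would give $U(\bar t)\le U(0)-bd_0^2\le0$, which is absurd. Hence $U\le b$ from time $\bar t$ on, and
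\[
U(t)\le \frac{U(s)}{1+\rho_1(t-s)},\qquad t\ge s\ge\bar t.
\]
Applying this on $N$ equal subintervals and letting $N\to\infty$ gives $U(t)\le U(s)\mathrm e^{-\rho_1(t-s)}$. Together with~\eqref{eq.U}, this proves the theorem. Since $U$ is nonincreasing, we also have $U(t)\le U(0)\mathrm e^{-\rho_1(t-\bar t)}$ for all $t\ge0$, which proves Corollary~\ref{cor.semi}.

\subsection{Proof of Theorem~\ref{thm.ges}: Global exponential stability}\label{sec.ges}
Let $\psi^\star$ be a point of $\Psi^\star$ nearest to $\psi(0)$. By Lemma~\ref{lem.V}, it suffices to bound $\norm{\tilde u}^2$ and $\norm{\tilde v}^2$ by multiples of $D$.

\subsubsection{The rank condition bounds the primal error}
Let $m_0>0$ be a common strong convexity modulus of the blocks outside $\cI$ and $\cJ$, chosen arbitrarily if there are none. The quadratic form
\[
Q(x,z,w)=m_0\sum_{i\notin\cI}\norm{x_i}^2+m_0\sum_{j\notin\cJ}\norm{w_j}^2+\tfrac1\mu\norm{z-w}^2+\tfrac1\mu\norm{Ex+Fz}^2
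\]
is positive definite. Indeed, if $Q=0$, then $z=w$, the blocks outside $\cI$ and $\cJ$ vanish, and $E_\cI x_\cI+F_\cJ z_\cJ=0$. The remaining blocks then vanish by Assumption~\ref{as.rank}. Let $\gamma>0$ be the smallest eigenvalue of $Q$. Strong monotonicity and the expression for $r$ in~\eqref{eq.error} give
\begin{equation}\label{eq.primal}
\gamma\norm{\tilde u}^2\le Q(\tilde x,\tilde z,\tilde w)\le S+\tfrac1\mu\norm{r}^2\le\frac{D}{\alpha\mu}.
\end{equation}

\subsubsection{The range condition bounds the dual error}
Assumption~\ref{as.range} gives $\cN(E^T)\subseteq\cN(F^T)$ and $\cR(A)=\R^n\times\cR(E)$. Adding a vector in $\cN(E^T)$ to $\lambda^\star$ therefore preserves~\eqref{eq.kkt}. Because $\psi^\star$ is nearest to $\psi(0)$, it follows that $\tilde\lambda(0)\in\cN(E^T)^\perp=\cR(E)$. Also, $\dot\lambda=\alpha(E\tilde x+F\tilde z)\in\cR(E)$. Thus $\tilde v(t)\in\cR(A)$ for all $t$, and so
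\[
\norm{\tilde v}\le\norm{A^T\tilde v}/\underline\sigma(A).
\]

Combining this with~\eqref{eq.dual}, \eqref{eq.primal}, and $\norm{\Delta}\le L_f\norm{\tilde u}$, we obtain
\begin{equation}\label{eq.kappa}
\norm{\tilde\psi}^2\le\kappa D,\qquad
\kappa=\frac{1}{\alpha\mu\gamma}+\frac{1}{\underline\sigma^2(A)}\Big(c_0+\frac{3L_f^2}{\alpha\mu\gamma}\Big).
\end{equation}
Hence $\dot V=-D\le-V/(b\kappa)=-\rho_2V$, and
\[
a\norm{\tilde\psi(t)}^2\le V(t)\le V(0)\,\mathrm e^{-\rho_2t}\le b\norm{\tilde\psi(0)}^2\,\mathrm e^{-\rho_2t}.
\]
The nearest point $\psi^\star$ is the limit of the trajectory, so it is unique. This proves the theorem.

\subsection{Proof of Theorem~\ref{thm.counter}: Failure of exponential convergence}\label{sec.counter}
Here subscripts denote coordinates in $\R^2$, whose standard basis is $e_1,e_2$. We have $E=e_1$ and $F=-I$. The unique solution of~\eqref{eq.example} is $x^\star=0$, $z^\star=0$. Conditions~\eqref{eq.kkt} then read $\lambda_1^\star=1$, $y^\star=\lambda^\star$, and $\norm{y^\star}\le1$. Thus the only equilibrium is $\psi^\star=(0,0,e_1,e_1)$.

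The proximal operator of the norm gives $w=\nu\,(z+\mu y)$ with the scalar $\nu=1-\mu/\max(\mu,\norm{z+\mu y})$. Since $\norm{z^\star+\mu y^\star}=\mu$,
\begin{equation}\label{eq.nu}
0\le\nu\le\norm{\tilde z+\mu\tilde y}/\mu.
\end{equation}
Put $\xi=(z_2,\,y_2-\lambda_2)$ and $\beta=y_2+\lambda_2$. The second coordinates of~\eqref{eq.dyn} become
\[
\dot\xi=\begin{bmatrix}-2/\mu&-1\\2\alpha&0\end{bmatrix}\xi+\begin{bmatrix}1/\mu\\-\alpha\end{bmatrix}w_2,\qquad
\dot\beta=-\alpha w_2,\qquad
w_2=\nu\big(\xi_1+\tfrac\mu2(\xi_2+\beta)\big).
\]
The square matrix has negative trace and positive determinant, so it is Hurwitz. Its Lyapunov equation provides an inner-product norm $|\cdot|$ on $\R^2$ and constants $\theta,C>0$, depending only on $\alpha$ and $\mu$, such that
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}|\xi|^2\le-\theta|\xi|^2+C\nu|\xi|(|\xi|+|\beta|),\qquad
|\dot\beta|\le C\nu(|\xi|+|\beta|).
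\]
Start at $\psi(0)=\psi^\star+\varepsilon(0,0,e_2,e_2)$, so that $\xi(0)=0$ and $\beta(0)=2\varepsilon$. By~\eqref{eq.stable} and~\eqref{eq.nu}, every sufficiently small $\varepsilon>0$ gives $4C\nu(t)<\theta$ for all $t\ge0$. As long as $|\xi|\le\beta$, we have $\dot\beta\ge-2C\nu\beta$, and hence
\begin{equation}\label{eq.beta}
\beta(t)\ge2\varepsilon\exp\Big(-2C\int_0^t\nu(\tau)\,\mathrm d\tau\Big)>0.
\end{equation}
At a first time with $|\xi|=\beta$, we would have
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}(\beta^2-|\xi|^2)\ge(\theta-4C\nu)\beta^2>0.
\]
This is impossible for a function that reaches zero from above, so~\eqref{eq.beta} holds for all $t$. Theorem~\ref{thm.gas} gives $\beta(t)\to0$, which forces $\int_0^\infty\nu\,\mathrm dt=\infty$. The claim follows from~\eqref{eq.nu}.

\begin{remark}
The step of~\cite{opj} that fails for~\eqref{eq.example} is the quadratic growth of the dual gap in its Lemma~4. At $y=\lambda=(\cos\vartheta,\sin\vartheta)$, dropping the penalty term from~\eqref{eq.pal} gives $\cL^\star-d(v)\le\frac12(1-\cos\vartheta)^2\le\vartheta^4/8$, whereas $\norm{\tilde v}^2\sim2\vartheta^2$ as $\vartheta\to0$.
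\end{remark}

\section{Concluding remarks}\label{sec.conclusion}
Identity~\eqref{eq.identity} reduces exponential stability of the PD gradient flow to a lower bound on $D$. Linear algebra supplies this bound under the rank and range conditions, and Hoffman's inequality supplies it in the polyhedral case. Since $D\ge\min(1,\alpha)\norm{\nabla\cL_\mu}^2$, the argument of Section~\ref{sec.les} also applies to any problem satisfying Assumption~\ref{as.basic} for which $\norm{\nabla\cL_\mu(\psi)}$ is at least a positive multiple of $\min(\dist(\psi,\Psi^\star),1)$. For constrained group lasso problems, Theorem~\ref{thm.counter} shows that some additional hypothesis is unavoidable.

\appendices

\section{Proof of Lemma~\ref{lem.V}}\label{app.V}
By~\eqref{eq.kkt}, every $w$ satisfies $\inner{v^\star}{r}=-\inner{\nabla f(x^\star)}{\tilde x}-\inner{y^\star}{\tilde w}$. Substituting this into~\eqref{eq.pal} and completing the square gives
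\begin{align*}
V=\alpha\mu\norm{\tilde u}^2+\tfrac\mu2\norm{\tilde v}^2+\min_w\Big\{&\big[f(x)-f(x^\star)-\inner{\nabla f(x^\star)}{\tilde x}\big]\\
&+\big[g(w)-g(z^\star)-\inner{y^\star}{\tilde w}\big]+\tfrac1{2\mu}\norm{r+\mu\tilde v}^2\Big\}.
\end{align*}
The minimum is nonnegative by convexity. The choice $w=z^\star$, for which $r=A\tilde u$, shows that it is at most $\frac12L_f\norm{\tilde x}^2+\frac1\mu\norm{A\tilde u}^2+\mu\norm{\tilde v}^2$. This proves both bounds on $V$.

Next, use~\eqref{eq.error} and note that the first block of $\tilde v+r/\mu$ is $\hat y-y^\star$. We find
\[
\inner{\tilde u}{\dot u}
=-\inner{\Delta}{\tilde x}-\inner{\tilde v+r/\mu}{\,r+(\tilde w,0)}
=-S-\tfrac1\mu\norm{r}^2-\inner{\tilde v}{r}.
\]
Since $\dot v=\alpha r$, it follows that
\[
\tfrac{\mathrm d}{\mathrm dt}\,\mu\big(\alpha\norm{\tilde u}^2+\norm{\tilde v}^2\big)=-2\alpha\mu S-2\alpha\norm{r}^2.
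\]
The chain rule and~\eqref{eq.dyn} give $\frac{\mathrm d}{\mathrm dt}\cL_\mu=-\norm{\dot u}^2+\alpha\norm{r}^2$. Adding the two derivatives yields~\eqref{eq.identity}.

Finally, \eqref{eq.error} says that $-A^T\tilde v=\dot u+A^Tr/\mu+(\Delta,0)$. As $\norm{\dot u}^2\le D$ and $\norm{r}^2\le D/\alpha$, this gives~\eqref{eq.dual}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem.poly}}\label{app.poly}
Write $f(x)=h(Bx)$, where $B$ is block diagonal and $h$ is $m_h$-strongly convex with an $L_h$-Lipschitz gradient. Then $S\ge m_h\norm{B\tilde x}^2$ and $\norm{\Delta}\le L_h\overline\sigma(B)\norm{B\tilde x}$. By~\eqref{eq.identity} and~\eqref{eq.dual}, the map
\[
G(\psi)=(B\tilde x,\;A^T\tilde v,\;r)
\]
satisfies $\norm{G(\psi)}^2\le c_1D$, with $c_1$ independent of $\psi$ and $\psi^\star$.

At any equilibrium, $D=-\dot V=0$, and hence $G=0$. Consequently, $Bx^\star$ and $A^Tv^\star$ are constant on $\Psi^\star$, and $G$ does not depend on the choice of $\psi^\star$. Conversely, $G(\psi)=0$ implies $\Delta=0$, and then $\dot\psi=0$ by~\eqref{eq.error}. Thus $\Psi^\star$ is the zero set of $G$.

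The proximal operator of a proper polyhedral convex function is piecewise affine~\cite[Prop.~12.30]{rw}. The state space is therefore a finite union of polyhedra $P$, on each of which $G$ is affine. There are two cases.
\begin{itemize}
\item Suppose that $G$ has a zero in $P$. Hoffman's theorem~\cite{hof} states that the distance to the solution set of a consistent finite system of linear inequalities is at most a constant times the norm of the violation. Applied to $\{\psi\in P:G(\psi)=0\}$, it gives $\dist(\psi,\Psi^\star)\le c_P\norm{G(\psi)}$ on $P$.
\item Otherwise, $G(P)$ is a polyhedron that omits the origin. Since polyhedra are closed, $\norm{G}$ has a positive lower bound on $P$.
\end{itemize}
There are finitely many pieces, so $\norm{G(\psi)}^2\ge c_2\min(\dist^2(\psi,\Psi^\star),1)$ for some $c_2>0$. The lemma follows with $c=c_2/c_1$.\hfill$\blacksquare$

\begin{thebibliography}{99}
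\bibitem{ahu} K.~J. Arrow, L.~Hurwicz, and H.~Uzawa, \emph{Studies in Linear and Non-Linear Programming}. Stanford University Press, 1958.
\bibitem{dkj} N.~K. Dhingra, S.~Z. Khong, and M.~R. Jovanovi\'c, ``The proximal augmented Lagrangian method for nonsmooth composite optimization,'' \emph{IEEE Trans. Automat. Control}, vol.~64, no.~7, pp.~2861--2868, 2019.
\bibitem{quli} G.~Qu and N.~Li, ``On the exponential stability of primal-dual gradient dynamics,'' \emph{IEEE Control Syst. Lett.}, vol.~3, no.~1, pp.~43--48, 2019.
\bibitem{dj} D.~Ding and M.~R. Jovanovi\'c, ``Global exponential stability of primal-dual gradient flow dynamics based on the proximal augmented Lagrangian: A Lyapunov-based approach,'' arXiv:1910.00783, 2019.
\bibitem{opj} I.~K. Ozaslan, P.~Patrinos, and M.~R. Jovanovi\'c, ``Stability of primal-dual gradient flow dynamics for multi-block convex optimization problems,'' arXiv:2408.15969, 2024.
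\bibitem{roc} R.~T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{rw} R.~T. Rockafellar and R.~J.-B. Wets, \emph{Variational Analysis}. Springer, 1998.
\bibitem{saoud} H.~Saoud, ``Composite Lyapunov criteria for stability and convergence with applications to optimization dynamics,'' arXiv:2510.08259, 2025.
\bibitem{zczw} Z.~Zhu, F.~Chen, J.~Zhang, and Z.~Wen, ``A unified primal-dual algorithm framework for inequality constrained problems,'' arXiv:2208.14196, 2022.
\bibitem{ln} M.~Li and M.~Nagahara, ``Exponential convergence of augmented primal-dual gradient algorithms for partially strongly convex functions,'' in \emph{Proc. American Control Conf.}, 2025, pp.~2280--2285.
\bibitem{lzn} M.~Li, L.~Zhu, and M.~Nagahara, ``A common Lyapunov matrix approach to the exponential stability of augmented primal-dual gradient flow as LPV systems,'' arXiv:2604.15624, 2026.
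\bibitem{as} S.~A. Alghunaim and A.~H. Sayed, ``Linear convergence of primal-dual gradient methods and their performance in distributed optimization,'' arXiv:1904.01196, 2019.
\bibitem{hl} M.~Hong and Z.-Q. Luo, ``On the linear convergence of the alternating direction method of multipliers,'' \emph{Math. Program.}, vol.~162, pp.~165--199, 2017.
\bibitem{hof} A.~J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol.~49, no.~4, pp.~263--265, 1952.
\bibitem{rob} S.~M. Robinson, ``Some continuity properties of polyhedral multifunctions,'' \emph{Math. Program. Study}, vol.~14, pp.~206--214, 1981.
\bibitem{cst} Y.~Cui, D.~Sun, and K.-C. Toh, ``On the R-superlinear convergence of the KKT residues generated by the augmented Lagrangian method for convex composite conic programming,'' arXiv:1706.08800, 2017.
\bibitem{hms} N.~T.~V. Hang, B.~S. Mordukhovich, and M.~E. Sarabi, ``Augmented Lagrangian method for second-order cone programs under second-order sufficiency,'' arXiv:2005.04182, 2020.
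\bibitem{ll} J.~Li and Q.~Li, ``Primal-dual error bounds and KKT metric subregularity in convex composite optimization,'' arXiv:2610.08587, 2026.
\end{thebibliography}
\end{document}
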